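# Memory capacity of a pair of Hodgkin-Huxley neurons with time-delayed excitatory and inhibitory couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** An analytical study is made of how much information two delay-coupled, excitable Hodgkin-Huxley (HH) neurons can keep, and for how long. A message is written by a transient spike train. It must remain readable from the output interspike intervals (ISIs), at resolution $\epsilon$, during $R$ round trips of duration $T_{\rm fb}$. For trains whose ISIs stay above a fixed large constant, we prove matching upper and lower bounds on the number $N$ of storable messages. For large $R$ and long delays,
$$\ln N\sim\lambda\,T_{\rm fb}\,\frac{\ln(\epsilon^{-1}\ln R)}{\ln R},$$
where $\lambda\simeq0.12\ {\rm msec}^{-1}$ is the slowest relaxation rate of the resting neuron. The law is the same for all four combinations of excitatory and inhibitory synapses. It is derived from the full equations under two hypotheses on an uncoupled neuron: an isolated impulse produces one spike followed by a return to rest, and a certain coefficient is nonzero. We also prove that, for unlimited storage times, only the number of spikes survives in such trains.

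PACS No. 87.18.Sn, 84.35.+i

## I. INTRODUCTION

A spike train can carry far more information in its intervals than in its spike count. MacKay and McCulloch [1] quantified this for a transmission link, whose capacity is limited by the refractory period and the timing resolution. When the link is closed into a loop, the train circulates and the link becomes a memory. A third quantity then enters, the time for which the message must be kept.

Storage in the temporal patterns of delayed feedback systems was proposed by Ikeda and Matsumoto [2]. It was demonstrated for model neurons by Foss, Longtin, Mensour and Milton [3]. Hasegawa [4] simulated two Hodgkin-Huxley (HH) neurons [5] with delayed excitatory-excitatory (E-E), inhibitory-inhibitory (I-I), E-I and I-E couplings. He found that clusters of up to five impulses keep their form, and concluded that all four pairs act as memories. His standard runs of 2 sec cover about twenty round trips.

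Later work has shown that the storage time matters. Romeira *et al.* [6] estimated the number of bits in an excitable loop as the delay divided by the refractory time. Terrien *et al.* [7], however, found experimentally and numerically that the pulses of an excitable laser become equidistant after thousands of round trips. An interaction law for distant pulses was derived for the delayed Adler equation [8], and Laing and Krauskopf [9] determined periodic solutions of delay-coupled theta neurons and their stability. Stable trains with unequal intervals are known in other regimes [10,11]. To our knowledge, the capacity as a function of the storage time has not been determined for any of these models.

Here we determine it for the model of Ref. [4], for well-separated spikes. The loop turns out to have the capacity of an interval code whose refractory period is $\lambda^{-1}\ln R$, where $R$ is the number of round trips. The main difficulty is the upper bound. It is not enough to observe that short interspike intervals (ISIs) drift, because a reader may undo a known drift, and a dense but almost regular train hardly drifts at all. We have to exclude every encoding and every decoding.

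Three earlier ideas are used. The first is the description of spike trains by a dispersion relation [12], which we replace by an exact recursion. The second is the entropy method for conservation laws [13]; the related problem of counting their distinguishable solutions was treated by De Lellis and Golse [14]. The third is the notion of determining nodes, due to Foias and Temam [15].

Section II specifies the model and the hypotheses. The theorems are stated in Sec. III. The motion of a stored train is analyzed in Sec. IIIA, and the capacity in Sec. IIIB. Section IV discusses the scope of the results.

## II. ADOPTED MODEL

Time is measured in msec, potential in mV and current in $\mu{\rm A/cm}^2$. Neuron $j=1,2$ obeys
$$\dot V=-I^{\rm ion}+I_j(t),\qquad \dot x=a_x(V)(1-x)-b_x(V)x\quad(x=m,h,n),\tag{1}$$
$$I^{\rm ion}=120\,m^3h\,(V-50)+36\,n^4(V+77)+0.3\,(V+54.5),$$
with the standard rates
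$$a_m=\frac{0.1(V+40)}{1-e^{-(V+40)/10}},\quad a_h=0.07e^{-(V+65)/20},\quad a_n=\frac{0.01(V+55)}{1-e^{-(V+55)/10}},$$
$$b_m=4e^{-(V+65)/18},\quad b_h=\frac1{1+e^{-(V+35)/10}},\quad b_n=0.125e^{-(V+65)/80}.$$
A spike is an upward crossing of the threshold $V=0$. Let $t_n$ and $t_n'$ be the spike times of neurons 1 and 2. Both start at rest, and $M\ge1$ external impulses reach neuron 1 at times $s_1<\dots<s_M$. The currents are
$$I_1=C_0\sum_{n=1}^M\alpha(t-s_n)+C_1\sum_n\alpha(t-\tau_{\rm d}-t_n'),\qquad I_2=C_2\sum_n\alpha(t-\tau_{\rm d}-t_n).\tag{2}$$
Here $\alpha(t)=(t/\tau_{\rm s})e^{-t/\tau_{\rm s}}$ for $t\ge0$, $\alpha(t)=0$ for $t<0$, and $\tau_{\rm s}=2$. The signs of $C_1$ and $C_2$ give the four couplings. The standard values in Ref. [4] are $C_0=|C_1|=|C_2|=40$.

Each current solves $\tau_{\rm s}\dot I=Z-I$, $\tau_{\rm s}\dot Z=-Z$, where an impulse of amplitude $C$ adds $C$ to $Z$. Let $X\in\mathbb R^6$ be the deviation of $(V,m,h,n,I,Z)$ from rest. Between impulses $X$ follows an analytic flow $\varphi_t$. An impulse is the jump $X\to X+C\hat Z$, where $\hat Z$ is the unit vector of $Z$.

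**The rest state.** The steady ionic current changes sign between $V=-65.03$ and $-65.02$, which locates the rest state. Put $k_x=a_x+b_x$, $q_0=\partial_VI^{\rm ion}$ and $q_x=[a_x'(1-x)-b_x'x]\,\partial_xI^{\rm ion}$ there. The characteristic polynomial of Eq. (1) is $\Xi(s)\prod_x(s+k_x)$, where
$$\Xi(s)=s+q_0+\sum_x\frac{q_x}{s+k_x}.$$
Substitution gives $(k_m,k_h,k_n)=(4.229,\,0.1174,\,0.1832)$ to within 0.1%. It gives $(q_0,q_m,q_h,q_n)=(0.675,\,-1.81,\,0.00832,\,0.1545)$ to within 1%. Within these tolerances,
$$\Xi(-0.120)<-0.4,\quad\Xi(-0.121)>0.1,\quad\Xi(-4.6)>0.7,\quad\Xi(-4.7)<-0.1 .$$
Thus there is a root in $(-4.7,-4.6)$ and a root $-\lambda$ with
$$0.120<\lambda<0.121.\tag{3}$$
The four roots have sum $-q_0-\sum k_x$ and product $\Xi(0)\prod k_x$. The other two therefore have a sum in $(-0.50,-0.37)$ and a product above $0.17$. Hence they are complex, with real part below $-0.18$. The synapse adds the double eigenvalue $-0.5$.

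So $-\lambda$ is a simple eigenvalue, and all others have real part below $-\lambda-\delta$, with $\delta=0.05$. Let $v$ and $v^*$ be its right and left eigenvectors, with $v^*v=1$.

**Response to one impulse.** Our first hypothesis expresses excitability.

**(H1)** *For $j=0,1,2$, the orbit $\varphi_t(C_j\hat Z)$ tends to rest. Its potential meets the threshold only transversally, and exactly once upward, at a time $L_j$.*

This agrees with the simulations of Ref. [4], where $L_j$ is 2–3 msec for excitation and 14–15 msec for the inhibitory rebound. The round-trip time is $T_{\rm fb}=2\tau_{\rm d}+L_1+L_2$.

**Lemma 1.** *Assume (H1). If an impulse $C_j$ finds the neuron in a sufficiently small state $X$, exactly one spike follows, after a time $L_j+\ell_j(X)$. The function $\ell_j$ is analytic and $\ell_j(0)=0$. The state at time $g$ after the impulse is*
$$P_j(X,g)=e^{-\lambda g}\left[\kappa_jv+O(|X|+e^{-\delta\,{\rm Re}\,g})\right],\tag{4}$$
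*with a constant $\kappa_j$. The map $P_j$ is holomorphic, and Eq. (4) holds, for small complex $X$, large ${\rm Re}\,g$ and $|{\rm Im}\,g|<3$.*

*Proof.* The statements on the spike follow from transversality, the implicit function theorem and the stability of the rest state.

Near rest write $\dot X=\mathcal AX+f(X)$, with $f=O(|X|^2)$. We have $e^{\mathcal At}=e^{-\lambda t}[vv^*+O(e^{-\delta t})]$. For small complex $X$, variation of constants first gives $\varphi_t(X)=O(e^{-\lambda t}|X|)$. Since $\delta<\lambda$, it then gives
$$\varphi_t(X)=e^{-\lambda t}[\kappa(X)v+O(e^{-\delta t})],\qquad\kappa(X)=v^*X+\int_0^\infty e^{\lambda s}v^*f(\varphi_s(X))\,ds .$$
Near rest, $\varphi_{is}(X)=e^{is\mathcal A}X+O(|X|^2)$ for $|s|\le3$. This extends the expansion to complex $t$.

The relation $\kappa(X)=e^{\lambda t}\kappa(\varphi_t(X))$ continues $\kappa$ analytically to the basin of the rest state. A complex neighborhood of $C_j\hat Z$ is carried close to rest in a fixed time. Equation (4) follows, with $\kappa_j=\kappa(C_j\hat Z)$. ∎

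The second hypothesis says that the slowest mode has a net effect on the latency of the loop.

**(H2)** $K\equiv\kappa_1\,D\ell_1(0)v+\kappa_2\,D\ell_2(0)v\ne0$.

Either sign of $K$ is allowed. The genericity of (H2) is discussed in Sec. IV.

**Storage.** Fix a constant $T_*$. We call an input *admissible for $R$ trips* if

1. it ends before the first recurrent impulse reaches neuron 1, and
2. the first $(R+3)M$ impulses reaching each neuron are at least $T_*$ apart.

Let $g_n=t_n-t_{n-1}$ be the output ISIs. The $k$-th *reading* is the vector $(g_{kM+2},\dots,g_{kM+M+1})$. Two readings are *distinguishable* if their lengths differ or if some component differs by at least $\epsilon$.

A *code* is a set of admissible inputs whose readings are pairwise distinguishable for each $k=0,\dots,R$. The largest size of a code is denoted by $N(R,\epsilon)$. The readings are not required to resemble the input.

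## III. ANALYTICAL RESULTS

For $0<\epsilon\le T$, let $\chi(T,\epsilon)$ be the positive root of
$$e^{-\chi T}+e^{-\chi\epsilon}=1.\tag{5}$$
This is Shannon's capacity [16] of a noiseless code with intervals $T,\,T+\epsilon,\,T+2\epsilon,\dots$. Throughout we write
$$\Lambda=\ln R,\qquad T_R=\Lambda/\lambda .$$

**Theorem 1.** *Assume (H1) and (H2). Fix any sufficiently large $T_*$ and any $\Gamma>0$. As $R\to\infty$,*
$$\ln N(R,\epsilon)=T_{\rm fb}\;\chi(T_R,\epsilon)\left[1+O\!\left(\frac{\ln\ln R}{\ln R}\right)\right],\tag{6}$$
*uniformly for $R^{-\Gamma}\le\epsilon\le1$ and $T_{\rm fb}\ge(\ln R)^{10}$. The lower bound needs only (H1).*

Equation (5) gives $\chi T\,e^{\chi T}\sim T/\epsilon$ as $T/\epsilon\to\infty$, so that $\chi\sim T^{-1}\ln(T/\epsilon)$. In particular,
$$\frac{\ln N}{T_{\rm fb}}\sim\lambda\,\frac{\ln\ln R}{\ln R}\quad(\epsilon\ \text{fixed}),\qquad\qquad\frac{\ln N}{T_{\rm fb}}\to\gamma\lambda\quad(\epsilon=R^{-\gamma}).\tag{7}$$

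**Theorem 2.** *Assume (H1) and (H2), and let $T_*$ be as above. If an input is admissible for every $R$, then $g_n$ converges, and the limit depends on the input only through $M$. A code that works for every $R$ therefore has at most $(T_{\rm fb}+1)/T_*$ elements.*

Below, $B$ denotes positive constants which may change from line to line. Like the constants in $O(\cdot)$, they are independent of $T_*$, $R$, $\epsilon$, $\tau_{\rm d}$ and the input. We first choose $T_*$ large, and then $R$.

### A. Motion of a Stored Spike Train

#### *1. The exact recursion*

Consider an admissible input. By Lemma 1 and induction, each impulse finds its neuron within $Be^{-\lambda T_*}$ of rest, and produces one spike before the next impulse arrives.

Let $Y_n^{(j)}$ be the state of neuron $j$ just before it receives the $n$-th spike of the other neuron. Put $Y_n=(Y_n^{(1)},Y_n^{(2)})$ and $\psi(Y)=\ell_1(Y^{(1)})+\ell_2(Y^{(2)})$. Following a spike once around the loop, we get
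$$t_{n+M}=t_n+T_{\rm fb}+\psi(Y_n).\tag{8}$$
For $n\ge2$ it follows that
$$Y_n=G(Y_{n-1},g_n),\qquad\Delta_n\equiv g_{n+M}-g_n=\psi(Y_n)-\psi(Y_{n-1}),\tag{9}$$
where
$$G^{(2)}=P_2(Y^{(2)},g),\qquad G^{(1)}=P_1\big(Y^{(1)},\,g+\ell_2(G^{(2)})-\ell_2(Y^{(2)})\big).$$
These equations are exact and retain the influence of all earlier spikes. For large $T_*$ we have $|\psi(Y_n)|\le1/4$. Hence $|\Delta_n|\le1/2$, and any $M$ consecutive ISIs add up to at most $T_{\rm fb}+1$.

Lemma 1 gives
$$G=e^{-\lambda g}\left[(\kappa_1v,\kappa_2v)+O(|Y|+e^{-\delta\,{\rm Re}\,g})\right]$$
for small complex $Y$ and $|{\rm Im}\,g|<2$. By Cauchy's estimates, $G$ and its first two derivatives are $O(e^{-\lambda g})$ for real arguments. Thus $G(\cdot,g)$ is a contraction. Its fixed point $Y^*(g)$ is holomorphic in $g$ and describes a periodic train.

Define the dispersion relation $F(g)=\psi(Y^*(g))$. Cauchy's estimates again give
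$$|dY^*/dg|\le Be^{-\lambda g},\qquad F'(g)=-\lambda Ke^{-\lambda g}\left[1+O(e^{-\delta g})\right].\tag{10}$$

#### *2. The dissipation bound*

The second equation in (9) has the form of a discrete conservation law. To measure the irregularity of the train, put $e_n=e^{-\lambda g_n}$ and, for $n\ge3$,
$$\mu_n=\min(g_n,g_{n-1}),\qquad d_n=\min(1,|g_n-g_{n-1}|),$$
$$E_n=e^{-\lambda\mu_n}d_n,\qquad D_n=\mu_n^{-2}e^{-\lambda\mu_n}d_n^2 .$$
Then $|e_n-e_{n-1}|\le BE_n$. Also $E_n^2\le\theta D_n$, where $\theta=T_*^2e^{-\lambda T_*}$ is small.

The influence of earlier ISIs is measured by
$$r_n=Y_n-Y^*(g_n),\qquad\rho_n=\psi(Y_n)-F(g_n),\qquad u_n=|r_{n-1}|+E_n .$$
Since $r_n=G(Y_{n-1},g_n)-G(Y^*(g_n),g_n)$, Eq. (10) yields
$$|r_n|+|\rho_n|\le Be_nu_n,\qquad u_{n+1}\le\tfrac12u_n+E_{n+1},\qquad u_n\le1.\tag{11}$$
Moreover,
$$\Delta_n=F(g_n)-F(g_{n-1})+\rho_n-\rho_{n-1},\qquad|\Delta_n|\le Bu_n.\tag{12}$$

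**Lemma 2.** *Put $\sigma_n=D_n+u_n^2+u_{n-1}^2$. Every input admissible for $R$ trips satisfies*
$$\sum_{n=4}^{RM}\sigma_n\le B\,T_{\rm fb}.\tag{13}$$

*Proof.* Sums run over $3\le n\le RM$. Taking $\ell^2$ norms in Eq. (11), we obtain
$$\sum u_n^2\le B\Big(1+\sum E_n^2\Big)\le B\Big(1+\theta\sum D_n\Big).\tag{14}$$

We use $\ln g$ as an entropy. Taylor's formula and Eq. (12) give
$$\ln g_{n+M}-\ln g_n=Q(g_n)-Q(g_{n-1})+\Pi_n+\frac{\rho_n-\rho_{n-1}}{g_n}+O(u_n^2).\tag{15}$$
Here $Q(g)=-\int_g^\infty F'(s)s^{-1}ds$ is bounded, and
$$\Pi_n=\int_{g_{n-1}}^{g_n}\left(\frac1{g_n}-\frac1s\right)F'(s)\,ds .$$
By Eq. (10), $K\Pi_n\ge0$ for either order of $g_{n-1}$ and $g_n$.

To bound $|\Pi_n|$ from below, restrict the integral to $[\mu_n,\mu_n+d_n]$. There $|1/g_n-1/s|$ is at least $(4\mu_n^2)^{-1}$ times the distance from $s$ to the endpoint nearer to $g_n$. Hence $|\Pi_n|\ge D_n/B$.

Now sum Eq. (15). The left side becomes the difference of two sums of $\ln g$ over $M$ consecutive ISIs, each lying between $0$ and $T_{\rm fb}+1$. The $Q$ terms telescope. Summation by parts turns the $\rho$ terms into two bounded end terms and, for $n<RM$, terms of size
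$$|\rho_n|\,\big|g_n^{-1}-g_{n+1}^{-1}\big|\le Be_nu_nd_{n+1}\le Bu_nE_{n+1}\le B(u_n^2+u_{n+1}^2).$$
With Eq. (14) we arrive at
$$\sum D_n\le BT_{\rm fb}+B\theta\sum D_n .$$
For large $T_*$ the last term is absorbed. Equation (14) then gives Eq. (13). ∎

*Proof of Theorem 2.* The bound (13) is independent of $R$, so $\sigma_n\to0$. The ISIs are bounded by $T_{\rm fb}+1$. Hence $g_n-g_{n-1}\to0$ and $\rho_n\to0$, and Eq. (8) gives $Mg_n-F(g_n)\to T_{\rm fb}$.

The function $Mg-F(g)$ has slope at least $1/2$ for $g\ge T_*$. Thus $g_n$ tends to the unique root of $Mg-F(g)=T_{\rm fb}$. Inputs with equal $M$ eventually become indistinguishable, and $MT_*\le T_{\rm fb}+1$. ∎

### B. Storage Capacity

The function $\chi$ decreases in both arguments, and $\chi(cT,c\epsilon)=\chi(T,\epsilon)/c$. A small relative change of $T$ or $\epsilon$ therefore changes $\chi$ by at most the same relative order. Also $\chi\ge(\ln2)/T$.

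Let $\mathcal L(t)$ count the finite lists, including the empty one, with entries in $\{T,T+\epsilon,\dots\}$ and sum at most $t$. For $0\le t<T$ we have $\mathcal L=1$. For $t\ge T$, separating the lists whose first entry is $T$ gives $\mathcal L(t)=\mathcal L(t-T)+\mathcal L(t-\epsilon)$. By Eq. (5) and induction,
$$e^{\chi(t-T)}\le\mathcal L(t)\le e^{\chi t}.\tag{16}$$

#### *1. The lower bound*

Put
$$T_+=T_R+\lambda^{-1}\ln\Lambda,\qquad\epsilon_+=\epsilon\,(1+\Lambda^{-1}\ln\Lambda),\qquad\beta=e^{-\lambda T_+}=\frac1{R\Lambda}.$$
Take all inputs with $s_1=0$ whose intervals $x_n=s_n-s_{n-1}$ lie in $\{T_+,T_++\epsilon_+,\dots\}$, and for which $x_{M+1}\equiv T_{\rm fb}-s_M\ge T_+$. By Eq. (16) there are at least $\exp[\chi(T_+,\epsilon_+)(T_{\rm fb}-2T_+)]$ of them. We show that they form a code.

Let $X_n$ be the state of neuron 1 just before $s_n$. The writing stage is described by $X_1=0$ and
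$$X_n=P_0(X_{n-1},x_n),\qquad g_n=x_n+\ell_0(X_n)-\ell_0(X_{n-1})\qquad(2\le n\le M),$$
$$Y_1=\big(P_0(X_M,\,x_{M+1}+L_0-L_1),\,0\big),\qquad g_{M+1}=x_{M+1}+\psi(Y_1)-\ell_0(X_M).$$
After that, Eq. (9) applies.

As long as the intervals exceed $T_+-2-|L_0-L_1|$, the maps $P_0$ and $G$ and their first derivatives are $O(\beta)$. Induction on the spike index then gives
$$|g_{n+kM}-x_n|\le B(k+1)\beta\le B/\Lambda\qquad(2\le n\le M+1,\ \ 0\le k\le R+3).$$
The intervals thus stay in the required range, and the inputs are admissible for large $R$.

Next compare two inputs with equal $M$, marking the second by a tilde. Let $\xi=\max_{2\le n\le M+1}|x_n-\tilde x_n|$, so that $\xi\ge\epsilon_+$. Their values of $X_n$ and $Y_1$ differ by at most $B\beta\xi$. While their ISIs differ by at most $2\xi$, we have
$$|Y_n-\tilde Y_n|\le B\beta\,(|Y_{n-1}-\tilde Y_{n-1}|+2\xi),$$
and hence $|Y_n-\tilde Y_n|\le B\beta\xi$. The same induction gives
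$$|(g_{n+kM}-\tilde g_{n+kM})-(x_n-\tilde x_n)|\le B\xi/\Lambda .$$
Every pair of readings therefore differs in some component by at least $(1-B/\Lambda)\epsilon_+\ge\epsilon$. This proves the lower bound in Eq. (6).

#### *2. Regularity of short ISIs*

Put $T_-=T_R-100\lambda^{-1}\ln\Lambda$ and $W=\lceil\Lambda^{12}\rceil$. We consider indices $n$ belonging to the readings with numbers between $R/3$ and $2R/3$. Such an index is *short* if $g_n\le T_-$, that is, if $e_n\ge\Lambda^{100}/R$.

The *box* of a short index $n$ is the set of pairs $(i,k)$ with
$$-W\le i\le0,\qquad|k|\le W/e_n .$$
The pair $(i,k)$ stands for the index $n+i+kM$. Thus $i$ labels the preceding ISIs and $k$ counts round trips. For large $R$ all these indices lie in $[4,RM]$. Different pairs may give the same index, and sums are taken over pairs.

A short index is *quiet* if the sum of $\sigma$ over its box is at most $\Lambda^{-72}$. Otherwise it is *rough*.

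Every box lies in the fixed rectangle $-W\le i\le0$, $|k|\le WR\Lambda^{-100}$. Summing over $n$ and using Lemma 2, we find
$$\#\{\text{rough indices}\}\le\Lambda^{72}\cdot BW^2R\Lambda^{-100}\cdot T_{\rm fb}\le B\,R\,T_{\rm fb}\,\Lambda^{-4}.\tag{17}$$

**Lemma 3.** *If $n$ is quiet, all ISIs in its box lie within $\Lambda^{-16}$ of $g_n$.*

*Proof.* Let $p$ be an index in the box with $|g_p-g_n|\le1$. Then $\mu_p\le B\Lambda$, and $e_p$ is comparable to $e_n$. Equations (11) and (12), with $e_{p-1}\le e_p+BE_p$, give
$$|\Delta_p|\le B\,[E_p+e_p(u_p+u_{p-1})].$$
If $d_p=1$, then $E_p=\mu_p^2D_p$. If $d_p<1$, then $E_p\le B\Lambda(e_nD_p)^{1/2}$. Together with the definition of $D_p$, this yields
$$|\Delta_p|\le B\left[\Lambda^2\sigma_p+\Lambda(e_n\sigma_p)^{1/2}\right],\qquad d_p^2\le B\Lambda^2\sigma_p/e_n.\tag{18}$$

Consider a column of the box, with $i$ fixed. It has between $W/e_n$ and $3W/e_n$ entries. Suppose one entry lies within $1/4$ of $g_n$. Take the maximal run of consecutive entries which contains it and stays within $1$ of $g_n$. By Eq. (18) and the Cauchy-Schwarz inequality, the total variation along this run is at most
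$$B\left(\Lambda^{-70}+\Lambda W^{1/2}\Lambda^{-36}\right)\le B\Lambda^{-29}.$$
Since a single step is at most $1/2$, the run must be the whole column.

Some entry of this column has $\sigma_p\le\Lambda^{-72}e_n/W$. There Eq. (18) gives $d_p\le\Lambda^{-29}$, so column $i-1$ has an entry within $\Lambda^{-29}$ of column $i$.

We start at $i=0$ and repeat this argument. The deviation accumulated over all columns is at most $BW\Lambda^{-29}\le\Lambda^{-16}$. ∎

#### *3. Information carried by short ISIs*

Lemma 3 is not sufficient, since $\epsilon$ may be as small as $R^{-\Gamma}$. We now show that a few samples determine a long stretch of a quiet train to this accuracy.

Put $\epsilon_1=R^{-\Gamma-1}$. For a quiet index $n$, let $\bar g$ be $g_n$ rounded up to a multiple of $\epsilon_1$. Define
$$a=|F'(\bar g)|,\qquad\nu=\lceil\Lambda^{10}/a\rceil,\qquad J=\lceil2(\Gamma+1)\Lambda\rceil,\qquad\omega=\lfloor\Lambda^5/B_0\rfloor,$$
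where the constant $B_0$ is chosen below. By Eq. (10), $a$ is comparable to $e_n$. Hence $J\nu\le W/e_n$ and $\nu\le R$.

The *signature* of $n$ consists of $\bar g$ and the ISIs, rounded in the same way, at the pairs
$$i=0,-\omega,-2\omega,\dots\ \ \text{with}\ \ i\ge-(\Gamma+1)\Lambda^{11},\qquad k=0,\pm\nu,\dots,\pm J\nu .$$
There are at most $B\Lambda^7$ such pairs, each with at most $e^{B\Lambda}$ possible values. The number of possible signatures is therefore at most $\exp(B\Lambda^8)$.

**Lemma 4.** *Suppose that two admissible inputs have equal $M$, and that $n$ is quiet for both, with the same signature. Then $|g_p-\tilde g_p|<\epsilon$ for $n-\Lambda^{10}\le p\le n$.*

*Proof.* Let $\varrho=\exp(\Lambda^{-10})$. On sequences indexed by $i\le0$ we use the norm
$$\|w\|^2=\sum_{i\le0}\varrho^{2i}|w_i|^2 .$$
The shift $(zw)_i=w_{i-1}$ has norm at most $\varrho$. By von Neumann's inequality, a function of $z$ holomorphic on $|z|\le2$ has operator norm at most its maximum modulus on $|z|=\varrho$.

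*Linearization.* For $-W\le i\le0$ and $|k|\le J\nu$, let $w_i^k$ and $y_i^k$ be the differences $g-\tilde g$ and $Y-\tilde Y$ at the index $n+i+kM$. Set both to zero for $i<-W$.

By Lemma 3 and the contraction property of $G$, both solutions lie within $B\Lambda^{-16}$ of $(Y^*(\bar g),\bar g)$ for $i\ge-3W/4$. Let $A=\partial_YG$, $b=\partial_gG$ and $\psi'=D\psi$ at this point. Both $A$ and $b$ are $O(a)$, as are the second derivatives of $G$.

We apply Taylor's formula for $i\ge-W/2$. The remaining entries are bounded, and contribute less than $\zeta=e^{-\Lambda^2/3}$ to any norm. The first equation in (9) becomes
$$y^k=Azy^k+bw^k+O\big(a\Lambda^{-16}(\|y^k\|+\|w^k\|)+\zeta\big).$$
In particular, $\|y^k\|\le B(a\|w^k\|+\zeta)$. Solving for $y^k$ and inserting it into the second equation in (9), we get
$$w^{k+1}=\Phi(z)w^k+O\big(a\Lambda^{-16}\|w^k\|+\zeta\big),\qquad\Phi(z)=1+(1-z)\,\psi'(1-Az)^{-1}b.\tag{19}$$
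Since $F'(\bar g)=\psi'(1-A)^{-1}b$, we have for $|z|\le2$
$$\Phi(z)=1+F'(\bar g)(1-z)+O(a^2|1-z|^2).\tag{20}$$

*Smoothing.* Let $K>0$, so that $F'(\bar g)=-a$. On $|z|=\varrho$ we have $2\,{\rm Re}(1-z)=|1-z|^2+1-\varrho^2$. As $a\le Be^{-\lambda T_*}$ is small, it follows that
$$|\Phi(z)|^2\le\exp\left(-\tfrac12a|1-z|^2+3a\Lambda^{-10}\right).$$
Because $\Lambda^{10}\le a\nu\le2\Lambda^{10}$, this implies
$$\|\Phi^l\|\le B\quad(0\le l\le\nu),\qquad\|(1-z)\Phi^\nu\|\le B\Lambda^{-5}.$$
Iterating Eq. (19) and using Gronwall's inequality gives $w^{k+\nu}=\Phi^\nu w^k+O(\Lambda^{-6}\|w^k\|+R\zeta)$. Therefore
$$\|(1-z)w^{k+\nu}\|\le B\Lambda^{-5}\|w^k\|+BR\zeta.\tag{21}$$

*Sampling.* Let $k$ be a multiple of $\nu$. Equality of the signatures gives $|w_i^k|\le\epsilon_1$ at the sampled values of $i$. Any other entry in the sampled range differs from a sampled one by fewer than $\omega$ increments. Beyond that range, $\varrho^i|w_i^k|\le\epsilon_1$. The Cauchy-Schwarz inequality thus gives
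$$\|w^k\|\le B\omega\,\|(1-z)w^k\|+B\Lambda^5\epsilon_1.\tag{22}$$
We choose $B_0$ so large that Eqs. (21) and (22) imply
$$\|w^{k+\nu}\|\le\tfrac12\|w^k\|+B\Lambda^5\epsilon_1 .$$
We apply this $J$ times, starting from $k=-J\nu$. Since $\|w^{-J\nu}\|\le B\Lambda^5$ and $2^{-J}\le\epsilon_1$, we obtain $\|w^0\|\le B\Lambda^5\epsilon_1$. For $i\ge-\Lambda^{10}$ and large $R$, it follows that $|w_i^0|\le e\|w^0\|<R^{-\Gamma}\le\epsilon$.

If $K<0$, we solve Eq. (19) for $w^k$ in terms of $w^{k+1}$. The error keeps its form, and Eq. (20) gives $1/\Phi=1-a(1-z)+O(a^2|1-z|^2)$. The same argument then runs backward from $k=J\nu$. ∎

#### *4. The upper bound*

Take any finite code. Average Eq. (17) over its elements and over the readings between $R/3$ and $2R/3$. There is one reading number at which at least half of the elements have no more than $BT_{\rm fb}\Lambda^{-4}$ rough indices. We give each of these elements a label, made from that reading, with four parts.

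(a) The first part is the number $M$, which is at most $T_{\rm fb}$.

(b) Select the last quiet index $n$ of the reading, and cover the indices in $[n-\Lambda^{10},n]$. Repeat with the last quiet index not yet covered, until none is left. At most $1+M\Lambda^{-10}\le2T_{\rm fb}\Lambda^{-10}$ indices are selected. Record their positions and signatures.

(c) Record the positions of the rough indices, and their ISIs rounded down to multiples of $\epsilon$.

(d) All remaining ISIs exceed $T_-$. Record them in order, rounded down to $\{T_-,T_-+\epsilon,\dots\}$.

Two elements with the same label have indistinguishable readings. For the covered indices this is Lemma 4. For the others it follows from the rounding, since (a)–(c) determine the positions to which (d) refers. The labels are therefore all different.

We count them. The positions in (b) and (c) can be chosen in at most $\exp(BT_{\rm fb}\Lambda^{-4}\ln\Lambda)$ ways. The signatures contribute a factor $\exp(BT_{\rm fb}\Lambda^{-2})$, and the values in (c) a factor $\exp(BT_{\rm fb}\Lambda^{-3})$. The list (d) has sum at most $T_{\rm fb}+1$ and is counted by Eq. (16). Altogether,
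$$\ln N(R,\epsilon)\le\chi(T_-,\epsilon)\,(T_{\rm fb}+1)+B\,T_{\rm fb}\,\Lambda^{-2}.\tag{23}$$
We have $T_-/T_R=1-O(\Lambda^{-1}\ln\Lambda)$ and $\chi(T_R,\epsilon)\ge\lambda\Lambda^{-1}\ln2$. Equation (23) is thus the upper bound in Eq. (6), and Theorem 1 is proved. ∎

## IV. CONCLUSION AND DISCUSSION

We have obtained a sharp asymptotic law for the memory observed in Ref. [4]. A loop that must hold its content for $R$ trips behaves as an interval code with the refractory period $\lambda^{-1}\ln R$. By Eq. (3), each tenfold increase of $R$ lengthens this period by about 19 msec.

Shorter ISIs may circulate, but they add nothing to the leading term of the capacity. The signs and strengths of the synapses enter that term only through $T_{\rm fb}$. Theorem 1 connects the short-time picture, in which the capacity is proportional to the delay [6], with the long-time equalization reported in Ref. [7]. Theorem 2 proves the equalization for the present model.

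Hypothesis (H2) is generic in the following sense. Suppose that a single impulse of any amplitude between $0$ and $C_1$ is followed by a return to rest. Then $\kappa(C\hat Z)$ is analytic on that range of $C$, with derivative $v^*\hat Z$ at $C=0$. Since $\lambda$ differs from the $k_x$ and from $1/\tau_{\rm s}$, the eigenvector equations show that $v^*\hat Z\ne0$ and that $v$ has a nonzero $V$ component. Hence $\kappa_1$ vanishes only at isolated amplitudes.

Next, $D\ell_1(0)v=-\eta(L_1)/\dot V(L_1)$, where $\eta(t)$ is the $V$ component of $D\varphi_t(C_1\hat Z)v$. The function $\eta/\dot V$ is meromorphic along $t\ge0$. It has a pole at $t=0$, because $\eta(0)\ne0$ and $\dot V(0)=0$, so it is not constant. A small change in the threshold of neuron 1 moves $L_1$ strictly monotonically, and leaves $\kappa_1$ and the second term of $K$ unchanged. For $\kappa_1\ne0$, therefore, (H2) can fail only at isolated values of this threshold.

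The results have three limitations.

1. Hypothesis (H1) is assumed and not proved, and we have not evaluated $K$ at the particular parameters of Ref. [4].
2. The upper bound and Theorem 2 concern trains whose ISIs stay above $T_*$, which we have not computed. The ISI of 20 msec used in Ref. [4] may well lie below it. At such intervals the damped oscillatory mode of the neuron can make $F$ non-monotonic, and Lemma 2 need not hold. The lower bound is unaffected if denser trains are allowed.
3. The theory is noiseless and asymptotic. The powers of $\ln R$ were chosen for convenience, and the error term is not meant as a numerical estimate at moderate $R$.

The explicit HH kinetics entered the proofs only through analyticity and the spectrum at rest. The same law therefore holds, under (H1) and (H2), for any analytic neuron model whose slowest mode at rest, synaptic modes included, is real and simple.

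## References

[1] D. M. MacKay and W. S. McCulloch, Bull. Math. Biophys. **14**, 127 (1952).

[2] K. Ikeda and K. Matsumoto, Physica D **29**, 223 (1987).

[3] J. Foss, A. Longtin, B. Mensour and J. Milton, Phys. Rev. Lett. **76**, 708 (1996).

[4] H. Hasegawa, *Spike-train responses of a pair of Hodgkin-Huxley neurons coupled by excitatory and inhibitory synapses and axons with time delay*, arXiv preprint (November 1999).

[5] A. L. Hodgkin and A. F. Huxley, J. Physiol. **117**, 500 (1952).

[6] B. Romeira, R. Avó, J. M. L. Figueiredo, S. Barland and J. Javaloyes, arXiv:1503.07781.

[7] S. Terrien *et al.*, *Equalization of pulse timings in an excitable microlaser system with delay*, arXiv:1907.11143.

[8] L. Munsberg, J. Javaloyes and S. V. Gurevich, arXiv:2001.07556.

[9] C. R. Laing and B. Krauskopf, arXiv:2205.03904 and arXiv:2412.06804.

[10] V. Klinshov, L. Lücken, D. Shchapin, V. Nekorkin and S. Yanchuk, arXiv:1512.03567.

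[11] S. Terrien, V. A. Pammi, B. Krauskopf, N. G. R. Broderick and S. Barbay, arXiv:2006.11010.

[12] R. N. Miller and J. Rinzel, Biophys. J. **34**, 227 (1981); C. Elphick, E. Meron and E. A. Spiegel, SIAM J. Appl. Math. **50**, 490 (1990).

[13] P. D. Lax, *Hyperbolic Systems of Conservation Laws and the Mathematical Theory of Shock Waves* (SIAM, Philadelphia, 1973).

[14] C. De Lellis and F. Golse, Comm. Pure Appl. Math. **58**, 989 (2005).

[15] C. Foias and R. Temam, Math. Comp. **43**, 117 (1984).

[16] C. E. Shannon, Bell Syst. Tech. J. **27**, 379 (1948).
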